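\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof for Streaming Submodular Maximization\\ under a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known single-pass guarantee for maximizing a monotone submodular function over a matroid is due to Feldman, Liu, Norouzi-Fard, Svensson, and Zenklusen. We show that it is attained by a constant number of copies of the greedy algorithm for maximum-weight independent sets, and that this takes about a page to prove. For a matroid of rank $k$, one analysis gives both main results of their paper:
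\begin{itemize}
\item A guarantee of $0.3178$ in a single pass, with $O(k)$ stored elements.
\item A guarantee of $1-1/e-\eps$ in $O(\eps^{-2})$ passes, with $2k+1$ stored elements.
\end{itemize}
These ratios are known, and the contribution is the proof. Measuring marginal values against the current fractional solution turns the problem into the matroid buyback problem, whose objective is linear.
\end{abstract}

\section{Introduction}\label{sec:intro}

Maximizing a monotone submodular function is well understood when the whole input is available. The greedy algorithm achieves the ratio $1-1/e$ under a cardinality constraint~\cite{NWF}, and continuous greedy achieves it under any matroid constraint~\cite{CCPV}. The picture is different when the elements arrive in a stream and memory is nearly linear in the size of a solution. With one pass, the right ratio for a cardinality constraint is $1/2$~\cite{BMKK,FNSZ}. For matroids, Chakrabarti and Kale~\cite{CK} obtained $1/4$ by a simple swapping rule. Feldman, Liu, Norouzi-Fard, Svensson, and Zenklusen~\cite{FLNSZ} improved on this with the following theorem.

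\begin{theorem}[{\cite[Theorem 1]{FLNSZ}}]\label{thm:single}
A non-negative monotone submodular function can be maximized over a matroid of rank $k$, with an approximation guarantee of $0.3178$, by an algorithm that makes one pass and stores $O(k)$ elements and $O(k)$ additional words.
\end{theorem}

Hajiaghayi, Mittal, and Monemizadeh~\cite{HMM} recently showed that no single-pass semi-streaming algorithm can beat $0.31857$. Theorem~\ref{thm:single} is therefore nearly optimal, and it is worth having a proof that makes the constant easy to see. We know of no proof for general matroids other than the original one, and the purpose of this paper is to give a simpler one. We show that for every integer $m\ge1$ and every $c>1$, running $m$ greedy algorithms in parallel achieves the ratio
\begin{equation}\label{eq:ratio}
\rho(m,c)=\frac{1-c^{-m}}{1+m(c-1)}\enspace.
\end{equation}
One copy gives $\rho(1,2)=1/4$, and two copies already give $\rho(2,1.6)>0.276$. As $m$ grows, $\rho(m,1+\alpha/m)$ tends to $(1-e^{-\alpha})/(1+\alpha)$. The maximum of this expression over $\alpha$ is $0.31784\ldots$, which is exactly the limiting constant of~\cite{FLNSZ}.

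The other main result of~\cite{FLNSZ} follows from the same analysis with $m=1$.

\begin{theorem}\label{thm:multi}
For every constant $\eps\in(0,1)$, a non-negative monotone submodular function can be maximized over a matroid of rank $k$, with an approximation guarantee of $1-1/e-\eps$, by an algorithm that makes $O(\eps^{-2})$ passes and stores $2k+1$ elements and $O(k)$ additional words.
\end{theorem}

This implies Theorems~2 and~3 of~\cite{FLNSZ}, which store $O(k/\eps)$ elements and make $O(\eps^{-3})$ passes in adversarial order and $O(\eps^{-2}\log\eps^{-1})$ passes in random order, respectively. Our number of passes is not the best known, since a more elaborate algorithm in~\cite{HMM} needs only $O(\eps^{-1})$. We do not treat the results of~\cite{FLNSZ} on non-monotone functions and $p$-matchoids.

\subsection{Our Technique}

\paragraph{Single-pass algorithm.}
The algorithm of~\cite{FLNSZ} keeps an independent set for each threshold $c^i$. It measures marginal values against a vector $a$ that accumulates contributions from these sets, and it extracts a feasible fractional solution $s$ after the stream ends. There are too many thresholds to store, so the low ones are deleted using a moving cutoff. The analysis has to bound the effect of this truncation, prove that the remaining sets have nested spans, and count how much of each set survives the extraction. In the arXiv version this takes eleven intermediate statements.

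We maintain $s$ itself, and we give each arriving element a permanent weight equal to its marginal value with respect to the current $s$. The vector $a$, which records everything that was ever in $s$, appears only in the analysis. By submodularity, the weights underestimate the value of the final $s$, and they overestimate both the value of $a$ and the marginal values with respect to $a$. What remains is a linear problem: keep a heavy independent set while accepting little weight in total. Greedy solves this well when distinct weights are far apart, so each of the $m$ copies rounds the weights down to its own geometric grid. There is no truncation, no family of levels, and no extraction step.

The ingredients come from three sources. Fixing weights at arrival, and analyzing the set of all elements ever held, is the method of Chakrabarti and Kale~\cite{CK} for integral solutions (see also~\cite{CGQ}). The linear problem is the \emph{buyback problem}, and we use the solution of Ashwinkumar and Kleinberg~\cite{AK}: round to a randomly shifted geometric grid, run greedy, and keep an element with probability equal to its rounded weight divided by its true weight. We run $m$ shifts side by side and replace the probabilities by fractions. Finally, the comparison with the optimum through $a$, fractions of the form $c^i/(m\,\partial_uF)$, and the grouping of exponents modulo $m$ all appear in~\cite{FLNSZ}. Our contribution is the observation that the first two ingredients compose through the multilinear extension, which makes the rest of the original construction unnecessary.

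\paragraph{Multi-pass algorithm.}
As in~\cite{FLNSZ}, we simulate a version of continuous greedy with a constant number of steps~\cite{BV}. In~\cite{FLNSZ}, each step spends $O(\eps^{-2})$ passes searching for an approximate local maximum. We show that a single pass suffices: when the step is short, the elements that are accepted and later dropped cost very little.

\subsection{Additional Related Work}

The constant $0.3178$ first appeared in the work of Chan, Huang, Jiang, Kang, and Tang~\cite{CHJKT} on partition matroids in the online model with free disposal. Huang, Thiery, and Ward~\cite{HTW} achieve $1/2-\eps$ in $O(\eps^{-1})$ passes. For randomly ordered streams, Buchbinder, Feldman, Liu, and Sarkar~\cite{BFLS} achieve $1-1/e-\eps$ in $O(\log\eps^{-1})$ passes. The multi-pass algorithm of~\cite{HMM} uses a potential defined by random subsets of the current solution, and raises their density from pass to pass. Ours also raises such a density, but needs no auxiliary potential.

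\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:single} proves Theorem~\ref{thm:single}, and Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}. Like~\cite{FLNSZ}, we evaluate the multilinear extension exactly in the main text. Appendix~\ref{app:sampling} replaces this by sampling to obtain polynomial running time, and Appendix~\ref{app:rounding} recalls the proof of the standard rounding lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Statement}

We write $S+u$ for $S\cup\{u\}$, $S-u$ for $S\setminus\{u\}$, and $f(u\mid S)$ for $f(S+u)-f(S)$. The objective $f\colon2^\cN\to\mathbb{R}_{\ge0}$ is \emph{monotone} and \emph{submodular}, meaning that $f(u\mid S)\ge f(u\mid S')\ge0$ whenever $S\subseteq S'\subseteq\cN-u$. The constraint is a matroid $M=(\cN,\cI)$ of rank $k$, and $\OPT$ is an independent set that maximizes $f$.

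We use two elementary facts about matroids (see~\cite{Schrijver}). If $S$ is independent and $S+u$ is not, then $S+u$ contains a unique circuit, and deleting any element of this circuit restores independence. Also, an independent set spanned by a set $S$ has at most $|S|$ elements.

\subsection{Data Stream Model}

In each pass, the elements of $\cN$ arrive in an adversarial order. The algorithm may query the value and the independence of any set of elements that it currently stores. As in~\cite{FLNSZ}, it may also store numbers, and we count each as one word. Appendix~\ref{app:sampling} bounds their precision.

\subsection{Additional Notation and Definitions}

For a weight function $w$, let $w(S)=\sum_{u\in S}w(u)$. The characteristic vector of $S$ is $\one_S$, and vectors are compared coordinate-wise. For $x\in[0,1]^\cN$, let $x^{<u}$ be the vector obtained from $x$ by zeroing the coordinates of $u$ and of all elements that arrive after $u$.

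\paragraph{Multilinear extension.}
Let $\cR(x)$ contain each element $u$ independently with probability $x_u$. The multilinear extension of $f$ is $F(x)=\bE[f(\cR(x))]$, and its partial derivatives are $\partial_uF(x)=\bE[f(u\mid\cR(x)-u)]$. For all $x\le y$ in $[0,1]^\cN$ and all $O\subseteq\cN$,
\begin{align}
\partial_uF(x)&\ge\partial_uF(y)\ge0\enspace,\label{eq:antitone}\\
F(x)-F(0)&=\sum_{u\in\cN}x_u\cdot\partial_uF(x^{<u})\enspace,\label{eq:telescope}\\
f(O)&\le F(x)+\sum_{u\in O}\partial_uF(x)\enspace.\label{eq:opt}
\end{align}
For~\eqref{eq:antitone}, couple the random sets so that $\cR(x)\subseteq\cR(y)$. For~\eqref{eq:telescope}, raise the coordinates one at a time in order of arrival, and use that $F$ is affine in each of them. For~\eqref{eq:opt}, take the expectation of $f(O)\le f(R\cup O)\le f(R)+\sum_{u\in O}f(u\mid R-u)$ over $R=\cR(x)$.

If $x$ is supported on $O(k)$ stored elements, then $F(x)$, and $\partial_uF(x)$ for a stored $u$, can be computed in $O(k)$ words by enumerating the subsets of the support.

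\paragraph{Rounding.}
Fractional solutions can be rounded without loss~\cite{CCPV}. We use this in the form given by the swap rounding of Chekuri, Vondr\'ak, and Zenklusen.

\begin{lemma}[\cite{CVZ}]\label{lem:round}
Let $h$ be a monotone submodular function with multilinear extension $H$. Let $z$ be a given convex combination of the characteristic vectors of $m$ independent sets, and let $0\le y\le z$. Using $O(mk)$ words, and evaluating $H$ only on vectors supported on the union of these sets, one can find an independent subset $R$ of this union with $h(R)\ge H(y)$. A randomized version runs in polynomial time, does not access $h$, and guarantees $\bE[h(R)]\ge H(y)$.
\end{lemma}

\section{Single-Pass Algorithm}\label{sec:single}

In this section we establish the ratio~\eqref{eq:ratio}, and with it Theorem~\ref{thm:single}.

\subsection{The Algorithm}

The basic operation is the usual greedy update of an independent set $S$ of weighted elements. To \emph{offer} a new element $u$ to $S$ is to add $u$ to $S$ and, if this creates a circuit, to drop a lightest element of the circuit. If $u$ is among the lightest elements, then $u$ is the one dropped. We say that $u$ is \emph{accepted} if it is not dropped in its own offer.

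Algorithm~\ref{alg:single} maintains $m$ independent sets. The set $S_j$ sees weights rounded down to the powers $c^i$ with $i\equiv j\pmod m$. Each element of $S_j$ contributes to the fractional solution $s$ in proportion to the part of its weight that survives this rounding.

\begin{algorithm}[ht]
\caption{\textsc{Parallel Greedy} $(m,c)$}\label{alg:single}
\begin{algorithmic}[1]
\State Let $S_0,\dots,S_{m-1}\gets\varnothing$ and $s\gets0$.
\For{each arriving element $u$}
  \State Let $w(u)\gets\partial_uF(s)$. If $w(u)=0$, skip $u$.\label{line:weight}
  \For{$j=0$ \textbf{to} $m-1$}
    \State Let $w_j(u)\gets\max\{c^i : i\in\mathbb{Z},\ i\equiv j\ (\mathrm{mod}\ m),\ c^i\le w(u)\}$.
    \State Offer $u$ to $S_j$, using the weights $w_j$.
  \EndFor
  \State Let $s\gets\frac1m\sum_{j}\sum_{v\in S_j}\frac{w_j(v)}{w(v)}\one_{\{v\}}$.
\EndFor
\State \Return the set $R$ obtained by rounding $s$ with Lemma~\ref{lem:round}.
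\end{algorithmic}
\end{algorithm}

Since $w_j\le w$, we always have $s\le\frac1m\sum_j\one_{S_j}$. Hence Lemma~\ref{lem:round} applies and gives $f(R)\ge F(s)$. The algorithm keeps only the sets $S_j$, the weights of their members, and the arriving element. This is at most $mk+1$ elements and $O(mk)$ words.

\subsection{Analysis of Algorithm~\ref{alg:single}}

We begin with the behavior of a single greedy copy. The following lemma is essentially the one used in~\cite{AK} for the buyback problem.

\begin{lemma}\label{lem:greedy}
Suppose that elements with positive weights $\omega$ are offered one by one to an initially empty set $S$, and that any two distinct weights differ by a factor of at least $r>1$. Let $A$ be the set of all accepted elements. Then, at the end,
\begin{enumerate}
\item[(a)] $\omega(O)\le\omega(S)$ for every independent set $O$ of offered elements, and
\item[(b)] $(1-1/r)\cdot\omega(A)\le\omega(S)$.
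\end{enumerate}
\end{lemma}

\begin{proof}
For a set $X$ and $\tau>0$, let $X^\tau$ consist of the elements of $X$ of weight at least $\tau$. When an element is dropped, the rest of its circuit remains in $S$, spans it, and contains no lighter element. By induction, $S^\tau$ therefore spans all elements of weight at least $\tau$ offered so far. Thus $|O^\tau|\le|S^\tau|$, and integrating over $\tau$ gives (a).

An accepted element $u$ displaces either nothing or a strictly lighter element, whose weight is then at most $\omega(u)/r$. So accepting $u$ raises $\omega(S)$ by at least $(1-1/r)\cdot\omega(u)$. All other offers leave $S$ unchanged, and (b) follows.
\end{proof}

The lemma applies to each $S_j$ with $r=c^m$, and we write $\gamma=1-c^{-m}$. Set $w_j(u)=0$ for every skipped element $u$. Next we check that the $m$ rounded weights of an element together account for its true weight.

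\begin{observation}\label{obs:grid}
For every $u\in\cN$, we have $\gamma\cdot w(u)\le(c-1)\sum_jw_j(u)$.
\end{observation}

\begin{proof}
If $w(u)>0$, then the numbers $w_j(u)$ are the $m$ largest powers of $c$ that do not exceed $w(u)$. Their sum is thus at least $w(u)\cdot(c^{-1}+\dots+c^{-m})=\gamma\cdot w(u)/(c-1)$.
\end{proof}

From now on, $S_j$ and $s$ denote the final values of these variables. Let $A_j$ be the set of all elements that were ever accepted into $S_j$, and define
\[
a=\frac1m\sum_j\sum_{v\in A_j}\frac{w_j(v)}{w(v)}\one_{\{v\}}\in[0,1]^\cN\enspace.
\]
The next observation is the link between the weights and the submodular objective.

\begin{observation}\label{obs:sandwich}
For every $u\in\cN$, we have $\partial_uF(a^{<u})\le w(u)\le\partial_uF(s^{<u})$.
\end{observation}

\begin{proof}
An element can enter a set only when it arrives. So at the moment $u$ arrives, the $j$-th set contains every earlier element of the final $S_j$, and it consists of earlier elements of $A_j$. Weights never change, so the vector used on Line~\ref{line:weight} lies between $s^{<u}$ and $a^{<u}$. Now apply~\eqref{eq:antitone}.
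\end{proof}

We can now compare all the relevant quantities with $W=\frac1m\sum_jw_j(S_j)$.

\begin{proposition}\label{prop:main}
For every independent set $O$,
\[
\text{\rm(i)}\ \ F(s)-F(0)\ge W\enspace,\qquad
\text{\rm(ii)}\ \ F(a)-F(0)\le\frac W\gamma\enspace,\qquad
\text{\rm(iii)}\ \ \sum_{u\in O}\partial_uF(a)\le\frac{m(c-1)W}{\gamma}\enspace.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:telescope} and Observation~\ref{obs:sandwich},
\begin{align*}
F(s)-F(0)&\ge\sum_us_u\cdot w(u)=\frac1m\sum_jw_j(S_j)=W\enspace,\\
F(a)-F(0)&\le\sum_ua_u\cdot w(u)=\frac1m\sum_jw_j(A_j)\le\frac W\gamma\enspace,
\end{align*}
where the last inequality is Lemma~\ref{lem:greedy}(b). Furthermore,
\[
\sum_{u\in O}\partial_uF(a)\le w(O)\le\frac{c-1}\gamma\sum_jw_j(O)\le\frac{c-1}\gamma\sum_jw_j(S_j)=\frac{m(c-1)W}\gamma\enspace.
\]
Here the first inequality holds by~\eqref{eq:antitone} and Observation~\ref{obs:sandwich}, the second by Observation~\ref{obs:grid}, and the third by Lemma~\ref{lem:greedy}(a), since skipped elements have weight zero.
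\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\rho=\rho(m,c)$. Inequality~\eqref{eq:opt} at the point $a$ and Proposition~\ref{prop:main} give
\[
f(\OPT)-F(0)\le F(a)-F(0)+\sum_{u\in\OPT}\partial_uF(a)\le\frac{1+m(c-1)}\gamma\cdot W\le\frac{F(s)-F(0)}{\rho}\enspace.
\]
Since $F(0)\ge0$ and $\rho\le1$, we get $f(R)\ge F(s)\ge\rho\cdot f(\OPT)$. Now choose $c=1.0001$ and $m=11500$. Then $m(c-1)=1.15$ and $c^m>e^{1.14994}>3.158$, so
\[
\rho>\frac{1-1/3.158}{2.15}>0.31783\enspace.
\]
As $m$ is a constant, the algorithm stores $O(k)$ elements and $O(k)$ words.
\end{proof}

\section{Multi-Pass Algorithm}\label{sec:multi}

To prove Theorem~\ref{thm:multi}, we apply Proposition~\ref{prop:main} to the function that describes one step of continuous greedy.

\begin{observation}\label{obs:step}
Let $0<\delta\le1$ and $x\in[0,1-\delta]^\cN$. Then $g(S)=F(x+\delta\one_S)$ is non-negative, monotone, and submodular, and its multilinear extension is $G(y)=F(x+\delta y)$.
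\end{observation}

\begin{proof}
For $u\notin S$ we have $g(u\mid S)=\delta\cdot\partial_uF(x+\delta\one_S)$, so the first claim follows from~\eqref{eq:antitone}. The function $G$ is multilinear and agrees with $g$ on characteristic vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $T=\lceil4/\eps\rceil^2$ and $\delta=1/T$. After $t$ passes, the algorithm holds an independent set $B_t$, which represents the point $x_t=t\delta\one_{B_t}$. Initially $B_0=\varnothing$.

In pass $t+1$, run Algorithm~\ref{alg:single}, without its last line, on $g(S)=F(x_t+\delta\one_S)$ with $m=1$ and $c=1+1/\sqrt T$. Then $1/\gamma=1+\sqrt T$ and $(c-1)/\delta=\sqrt T$. Inequality~\eqref{eq:opt} at the point $x_t+\delta a$ and Proposition~\ref{prop:main} for $g$ give
\begin{align*}
f(\OPT)-F(x_t)&\le G(a)-G(0)+\frac1\delta\sum_{u\in\OPT}\partial_uG(a)\\
&\le(1+\sqrt T)^2\cdot W\le(1+\sqrt T)^2\cdot\bigl(F(x_t+\delta s)-F(x_t)\bigr)\enspace.
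\end{align*}
The vector $y=(t\one_{B_t}+s)/(t+1)$ is at most a convex combination of $\one_{B_t}$ and $\one_{S_0}$. Round it with Lemma~\ref{lem:round} for the function $h(S)=F((t+1)\delta\one_S)$, and call the result $B_{t+1}$. By Observation~\ref{obs:step}, the lemma applies and gives $F(x_{t+1})\ge H(y)=F(x_t+\delta s)$. Altogether,
\begin{equation}\label{eq:recurrence}
f(\OPT)-F(x_{t+1})\le\Bigl(1-\frac1{(1+\sqrt T)^2}\Bigr)\cdot\bigl(f(\OPT)-F(x_t)\bigr)\enspace.
\end{equation}
The algorithm returns $B_T$, whose value is $F(x_T)$. Since $1\ge T/(1+\sqrt T)^2\ge1-2/\sqrt T\ge1-\eps/2$,
\[
f(\OPT)-f(B_T)\le e^{-T/(1+\sqrt T)^2}\cdot f(\OPT)\le\Bigl(\frac1e+\frac\eps2\Bigr)\cdot f(\OPT)\enspace.
\]
Only $B_t$, $S_0$, and the arriving element are stored, and every query involves only these elements.
\end{proof}

\appendix

\section{Polynomial Running Time}\label{app:sampling}

The algorithms above are deterministic, but computing $F$ exactly from a value oracle takes time exponential in $k$. We show here that randomized versions run in polynomial time and achieve the guarantees of Theorems~\ref{thm:single} and~\ref{thm:multi} in expectation. They use the randomized version of Lemma~\ref{lem:round}, and they estimate the weights on Line~\ref{line:weight} from above.

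In both algorithms, Line~\ref{line:weight} asks for $\mu=\partial_uG(s)=\delta\cdot\partial_uF(x+\delta s)$ at the current $s$, where $x=0$ and $\delta=1$ in the single-pass case. This is the mean of the random variable $\delta\cdot f(u\mid\cR(x+\delta s)-u)$, which lies in $[0,f(u\mid\varnothing)]$ and depends only on stored elements.

Fix a small constant $\eta>0$, and let $\eta_u=\eta/\ell^2$ if $u$ is the $\ell$-th element of the pass, so that $\sum_u\eta_u\le2\eta$. Let $w(u)$ be the average of $\lceil2\eta_u^{-2}\ln(2/\eta_u)\rceil$ fresh samples of the random variable, plus $\frac12\eta_uf(u\mid\varnothing)$. By Hoeffding's inequality,
\[
\mu\le w(u)\le\mu+\eta_uf(u\mid\varnothing)
\]
holds with probability at least $1-\eta_u$, conditioned on the past. Hence, with probability at least $1-2\eta$, it holds throughout the pass.

Suppose that it does. Lemma~\ref{lem:greedy} and Observation~\ref{obs:grid} do not depend on how $w$ is chosen, and the lower bound on $w(u)$ in Observation~\ref{obs:sandwich} is preserved. So parts (ii) and (iii) of Proposition~\ref{prop:main} still hold. The upper bound on $w(u)$ grows by $\eta_uf(u\mid\varnothing)$. If $s_u>0$, then $\{u\}$ is independent, and so $f(u\mid\varnothing)\le f(\OPT)$. Part (i) thus becomes
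\[
G(s)-G(0)\ge W-2\eta\cdot f(\OPT)\enspace.
\]
If some estimate fails, we still have $G(s)\ge G(0)$ by monotonicity.

For Theorem~\ref{thm:single}, it follows that $\bE[f(R)]\ge(1-2\eta)(\rho-2\eta)\cdot f(\OPT)\ge(\rho-4\eta)\cdot f(\OPT)$. Since $\rho>0.31783$, the choice $\eta=10^{-6}$ suffices.

For Theorem~\ref{thm:multi}, a successful pass loses at most $2\eta\cdot f(\OPT)$ in~\eqref{eq:recurrence}, and a failed pass loses at most $f(\OPT)$. So~\eqref{eq:recurrence} holds in expectation with an additive error of $4\eta\cdot f(\OPT)$. For $\eta=T^{-2}$, these errors sum to at most $(4/T)\cdot f(\OPT)\le(\eps/2)\cdot f(\OPT)$, which is the slack left in Section~\ref{sec:multi}.

Sampling needs only $O(k)$ words, and the precision of the stored numbers does not grow with the number of updates. Indeed, suppose that the values of $f$ are $b$-bit integers. The parameters $c$, $\delta$, and $\eta$ are rational constants, so every $w(u)$ and every $w_j(u)$ is a rational number with $O(b+\log|\cN|)$ bits.

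\section{Proof of Lemma~\ref{lem:round}}\label{app:rounding}

For completeness, we recall the argument of~\cite{CVZ}. Restrict the matroid to the union of the given sets, discard sets whose coefficient is zero, and extend the others to bases. This can only increase $z$, so $H(z)\ge H(y)$ by monotonicity.

Take two of the bases, $B$ and $B'$, with coefficients $\lambda$ and $\lambda'$. If they differ, pick $u\in B\setminus B'$. By the symmetric exchange property~\cite{Schrijver}, there is $v\in B'\setminus B$ such that $B-u+v$ and $B'-v+u$ are both bases. Let $d=\one_{\{v\}}-\one_{\{u\}}$. Replacing $B$ by $B-u+v$ moves $z$ by $\lambda d$, and replacing $B'$ by $B'-v+u$ moves $z$ by $-\lambda'd$.

The function $H$ is convex along $d$, because its second derivative in this direction is $-2\,\partial_u\partial_vH\ge0$. Hence one of the two moves does not decrease $H(z)$, and the deterministic version makes that move. The randomized version makes the first move with probability $\lambda'/(\lambda+\lambda')$ and the second otherwise. This preserves the expectation of $z$, and so does not decrease the expectation of $H(z)$.

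Either move reduces $|B\setminus B'|$ by one. We continue until $B=B'$, and then merge the two bases by adding their coefficients. After at most $(m-1)k$ moves, a single base $R$ remains, and $h(R)=H(z)$. \qed

\end{document}
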